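\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CYF}{\mathrm{CYF}}

\begin{document}

\title[Yamabe flow and closed approximations]{Curvature normalized Yamabe flow
via approximation by closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E99; Secondary 53C18, 58J35}
\keywords{Yamabe flow, bounded geometry, maximum principle}

\begin{abstract}
We give a short proof of a theorem of Caldeira, Hartmann and Vertman: on a manifold of
bounded geometry with uniformly negative scalar curvature, the two curvature normalized
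Yamabe flows exist for all time and converge to metrics of constant scalar curvature.
The proof rests on one maximum principle estimate on closed manifolds, in which the initial
scalar curvature may be replaced by any potential with the same bounds. The convergence is
uniform and exponential. In the appendix we show that the higher H\"older regularity in the
original statement needs two qualifications.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hamilton's Yamabe flow $\partial_t g=-\scal(g)\,g$ deforms a Riemannian metric within its
conformal class \cite{Ham}. On a closed manifold one keeps the volume fixed, and the
convergence of the resulting flow has been studied by Chow \cite{Chow}, Ye \cite{Ye},
Schwetlick and Struwe \cite{SS} and Brendle \cite{Bre}. Su\'arez-Serrato and Tapie \cite{ST}
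introduced two normalizations which also make sense when the volume is infinite:
\begin{equation}\label{CYF}
\partial_t g=\bigl(\sigma(t)-\scal(g)\bigr)g,\quad g(0)=g_0,\qquad
\sigma(t):=\begin{cases}\sup_M\scal(g(t)) & (\CYF^+),\\
\inf_M\scal(g(t)) & (\CYF^-).\end{cases}
\end{equation}

On complete non-compact manifolds, conformal metrics of constant negative scalar curvature
were obtained by Aviles and McOwen \cite{AM} with elliptic methods. Ma and An \cite{MaAn}
constructed a global unnormalized flow when the Ricci curvature is bounded below and the scalar
curvature is bounded and non-positive. Further existence results are due to Ma
\cite{Ma16,Ma19} and Schulz \cite{Sch}. Complete manifolds are also the subject of a preprint
by Su\'arez-Serrato and Tapie \cite{ST2}, which we have not been able to consult.
\medskip

Caldeira, Hartmann and Vertman \cite{CHV} established global existence and convergence of
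$\CYF^\pm$ on manifolds of bounded geometry with uniformly negative scalar curvature. They work
on the non-compact manifold throughout. They use the Omori--Yau principle with an envelope
theorem, a global parametrix with a contraction argument to start and restart the flow,
differential inequalities for the extrema of the curvature and of the conformal factor, the
Krylov--Safonov estimate, and a compact embedding of weighted H\"older spaces. The proof below
needs none of these steps, and it uses no earlier theorem on the Yamabe flow or the Yamabe problem.

\subsection{An auxiliary flow for the conformal factor}

Manifolds are connected and without boundary, metrics are smooth, $\alpha\in(0,1)$ and
$\R_+=[0,\infty)$. Let $m=\dim M\ge3$, $\eta=(m-2)/4$ and $N=1+1/\eta$. We write
$\Delta=\operatorname{div}\nabla$ for the Laplacian of $g_0$, and assume that $S=\scal(g_0)$
satisfies
\begin{equation}\label{pinch}
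-a\le S\le -b<0
\end{equation}
for some constants $a,b$. The conformal transformation law is
\begin{equation}\label{conf}
\scal(v^{1/\eta}g_0)=-v^{-N}Lv,\qquad L:=\frac{m-1}{\eta}\,\Delta-S .
\end{equation}
We replace the non-local term $\sigma$ in \eqref{CYF} by the constant $-b$ and call the time
variable $s$. For the metric $v^{1/\eta}g_0$ this gives the \emph{auxiliary flow}
\begin{equation}\label{aux}
\partial_s v=\eta\,w\,v,\quad v(\cdot,0)=1,\qquad\text{where}\quad w:=v^{-N}Lv-b .
\end{equation}
The whole argument comes down to the estimate
\begin{equation}\label{key}
0\le w\le (a-b)\,e^{-bs}.
\end{equation}
On a closed manifold this follows from the maximum principle, and the proof does not use that
$S$ is the scalar curvature of $g_0$. We may therefore close up a compact piece of $M$ in an
arbitrary way, extending $g_0$ and $S$ \emph{independently of each other}. No boundary terms
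arise, and no geometry has to be controlled in the gluing region.

\subsection{Outline of the paper and main results}

In \S\ref{sec-holder} we fix the H\"older spaces and state the standard facts that we use.
In \S\ref{sec-est} we prove \eqref{key} on closed manifolds and turn it into local derivative
bounds. In \S\ref{sec-aux} we solve \eqref{aux} on an arbitrary manifold. A rescaling in
\S\ref{sec-cyf} then gives the first main result.

\begin{thm}\label{longtime}
Let $(M,g_0)$ have bounded geometry and dimension $m\ge3$, and let
$S=\scal(g_0)\in C^{\alpha}(M)$ satisfy \eqref{pinch}. Then each of the flows $\CYF^\pm$ has a
unique global solution $g=u^{4/(m-2)}g_0$ with $u\in C^{2,\alpha}(M\times\R_+)$ and $\inf u>0$.

If the charts defining the H\"older norms are uniform of order $k\ge2$
\textup{(}Definition \ref{atlas}\textup{)} and $S\in C^{k-2,\alpha}(M)$, then moreover:
\begin{enumerate}
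\item $u(\cdot,t)=\mu^\eta\, v(\cdot,s)$, where $v\in C^{k,\alpha}(M\times\R_+)$ and $\mu,s$
are functions of $t$ alone;
\item $\partial_x^\gamma\partial_t^ju\in C^\alpha(M\times\R_+)$ whenever $|\gamma|+2j\le k$
and $j\le1$;
\item $u\in C^{k,\alpha}(M\times\R_+)$ if and only if $\sigma\in C^{k-2,\alpha}(\R_+)$.
\end{enumerate}
\end{thm}

In \S\ref{sec-conv} we integrate \eqref{key} in time and obtain the second main result.

\begin{thm}\label{convergence}
Under the hypotheses of the first part of Theorem \ref{longtime}, $g(t)$ converges in
$C^\infty_{\mathrm{loc}}$ to a complete metric $g^*=(u^*)^{4/(m-2)}g_0$ of constant negative
scalar curvature, and
\[
\sup_M|u(t)-u^*|+\sup_M|\scal(g(t))-\scal(g^*)|\le Ce^{-bt}.
\]
Under the hypotheses of the second part, $u(t)\to u^*$ in $C^{k,\alpha'}(M)$ for all
$\alpha'<\alpha$.
\end{thm}

These results contain the existence and convergence assertions of
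\cite[Theorems 1.1 and 1.2]{CHV}, where $S\in C^{k,\alpha}(M)$ with $k\ge4$ is assumed. The
compactification of $M$ used in \cite[\S10]{CHV} is not needed.
\medskip

The individual ingredients are known. The maximum principle argument for the scalar curvature
goes back to Hamilton; see \cite{Chow,Ye}. Deriving H\"older bounds from curvature bounds by
elliptic estimates on time slices is a device of \cite{SS,Bre,Sch}. The rescaling comes from
\cite{ST} and \cite[\S6]{CHV}. The constructions closest to ours are those of \cite{Ma16,Sch},
which solve Dirichlet problems on an exhaustion of $M$. Our contribution is to combine the
familiar doubling of a domain with a free potential, so that existence and convergence both
follow from \eqref{key}.

\subsection*{Appendix on higher regularity}

In \cite[Theorem 1.1]{CHV} the conclusion $u\in C^{k,\alpha}(M\times\R_+)$ is stated with no
condition on $\sigma$ or on the charts. We do not prove this clause as stated, because it is
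false. The function $\sigma$ can have a corner, and then $\partial_t^2u$ does not exist
(Proposition \ref{ex-time}). Also, the spatial $C^4$ bound can fail if the charts are not uniform
(Proposition \ref{ex-space}); such uniformity is used implicitly in \cite[\S4]{CHV}. The proofs
of the two theorems do not depend on the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded geometry, H\"older spaces and standard estimates}\label{sec-holder}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{CHV}, \emph{bounded geometry} means that the Ricci curvature is bounded and the
injectivity radius has a positive lower bound. In particular $g_0$ is complete. The space
$C^\alpha(M)$ consists of the bounded functions that are uniformly $\alpha$-H\"older for the
Riemannian distance. For a ball $B_r\subset\R^m$ about the origin, $C^{l,\alpha}(B_r\times[0,T))$
is the classical parabolic H\"older space, in which a time derivative counts as two space
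derivatives. We use the same convention for $C^{l,\alpha}(\R_+)$.

\begin{defin}\label{atlas}
A family of charts $\Psi_p:B_{2\delta}\to M$, $p\in M$, with $\Psi_p(0)=p$ is \emph{uniform of
order $k\ge2$} if there is a constant $\Lambda$ such that in every chart
$\Delta=g_0^{ij}\partial_i\partial_j+\beta^i\partial_i$ with
\begin{equation}\label{coef}
\Lambda^{-1}\le (g_0^{ij})\le\Lambda,\qquad
\|g_0^{ij}\|_{k-2,\alpha}+\|\beta^i\|_{k-2,\alpha}\le\Lambda .
\end{equation}
The norm of $C^{l,\alpha}(M\times\R_+)$ is the supremum over $p$ of the norms of the pullbacks
to $B_\delta\times\R_+$, and similarly for $C^{l,\alpha}(M)$.
\end{defin}

For $l\le k$ these spaces depend neither on the radius nor on the uniform family. Indeed,
$\Delta x^i=\beta^i$, so elliptic regularity bounds the transition maps in $C^{k,\alpha}$ on
balls of a fixed size.

By Anderson \cite{And}, a manifold of bounded geometry has harmonic charts of a fixed radius in
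which $g_0$ is uniformly equivalent to the Euclidean metric and uniformly bounded in
$C^{1,\alpha}$. Thus \emph{charts uniform of order $2$ always exist}, and they define the space
$C^{2,\alpha}$ in Theorem \ref{longtime}. The normal charts used in \cite{CHV} are uniform of
every order if the curvature tensor and all its covariant derivatives are bounded \cite{Eic}.
\medskip

We use three standard facts. In the first two, $0<r'<r$ and
$P=p^{ij}\partial_i\partial_j+q^i\partial_i$ is uniformly elliptic on $B_r$. The constants depend
only on $m,l,\alpha,r,r',\min(T,1)$, the ellipticity, and the stated norms of the coefficients.

\begin{enumerate}
\item[(A)] If $P$ has coefficients in $C^\alpha(B_r)$ and $f$ is smooth, then
\[
\sup_{B_{r'}}|\partial f|\le C\sup_{B_r}\bigl(|f|+|Pf|\bigr).
\]
This is \cite[Theorem 9.11]{GT} followed by the Sobolev embedding.

\item[(B)] Let $0<T\le\infty$ and $l\ge0$. If $P$ has coefficients in
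$C^{l,\alpha}(B_r\times[0,T))$ and $f$ is smooth with $f(\cdot,0)=1$, then
\[
\|f\|_{l+2,\alpha;B_{r'}\times[0,T)}\le
C\bigl(\sup|f|+\|(\partial_s-P)f\|_{l,\alpha;B_r\times[0,T)}\bigr).
\]
This is the local Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU}, applied on overlapping
time intervals of a fixed length.

\item[(C)] On a closed manifold, consider $\partial_sv=A(v)\Delta v+F(x,v)$, where $A>0$ and $F$
are smooth for $v>0$. For each smooth positive initial value there is a unique smooth positive
solution for a short time; see \cite{MM}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates along the auxiliary flow}\label{sec-est}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $g_0$ is any Riemannian metric, and the potential $S$ in the
operator $L$ is \emph{any} smooth function satisfying \eqref{pinch}.

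\begin{lem}\label{decay}
On a closed manifold, every smooth positive solution of \eqref{aux} satisfies \eqref{key}.
\end{lem}

\begin{proof}
Differentiating $w+b=v^{-N}Lv$ in time gives
\[
\partial_sw=-N\eta\,w(w+b)+\eta\,v^{-N}L(wv).
\]
We have $L(wv)=wLv+\frac{m-1}{\eta}\bigl(v\Delta w+2\langle\nabla v,\nabla w\rangle\bigr)$ and
$N\eta=\eta+1$. Hence
\begin{equation}\label{evol}
\partial_sw=(m-1)v^{-1/\eta}\bigl(\Delta w+2\langle\nabla\log v,\nabla w\rangle\bigr)-(w+b)\,w .
\end{equation}
Initially $w=-S-b\in[0,a-b]$. Reading \eqref{evol} as a linear homogeneous equation for $w$, we
get $w\ge0$ from the maximum principle. Since $-(w+b)w\le-bw$, the maximum principle also gives
$w\le(a-b)e^{-bs}$.
\end{proof}

Since $v^{1/\eta}=\exp\int_0^sw$, the estimate \eqref{key} implies, wherever it holds,
\begin{equation}\label{C0}
1\le v^{1/\eta}\le K:=e^{(a-b)/b}.
\end{equation}
It also controls all derivatives.

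\begin{lem}\label{local}
Let $k\ge2$ and $0<T\le\infty$. Suppose that \eqref{coef} and $\|S\|_{k-2,\alpha}\le\Lambda$
hold in a coordinate ball $B_r$. If $v$ is a smooth positive solution of \eqref{aux} on
$B_r\times[0,T)$ satisfying \eqref{key}, then
\[
\|v\|_{k,\alpha;B_{r/2}\times[0,T)}\le C\bigl(m,k,\alpha,r,\Lambda,a,b,\min(T,1)\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{key} and \eqref{C0}, the functions $v$, $\partial_sv=\eta wv$ and
$\Delta v=\frac{\eta}{m-1}\bigl(Sv+(w+b)v^N\bigr)$ are bounded. Applying (A) at each time bounds
the spatial gradient on a smaller ball. There $v$ is uniformly Lipschitz in space and time, and
so bounded in $C^{0,\alpha}$. Now write \eqref{aux} as
\[
\partial_sv-(m-1)v^{-1/\eta}\Delta v=-\eta\bigl(Sv^{1-1/\eta}+bv\bigr).
\]
If $v$ is bounded in $C^{l,\alpha}$ with $l\le k-2$, then so are the coefficients and the
right-hand side, and (B) bounds $v$ in $C^{l+2,\alpha}$ on a slightly smaller ball. Finitely many
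such steps prove the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global existence of the auxiliary flow}\label{sec-aux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{global}
Let $(M,g_0)$ be any Riemannian manifold of dimension $m\ge3$, and let $S$ be a smooth function
satisfying \eqref{pinch}. Then \eqref{aux} has a smooth positive solution on $M\times\R_+$ which
satisfies \eqref{key}.
\end{prop}

\begin{proof}
Suppose first that $M$ is closed, and let $[0,T)$ be the maximal interval of the solution given
by (C). If $T<\infty$, Lemmas \ref{decay} and \ref{local} bound all derivatives of $v$ on
$M\times[0,T)$. Then $v$ extends smoothly to $s=T$ with $v\ge1$, and (C) continues it beyond $T$.
Hence $T=\infty$.

If $M$ is not compact, exhaust it by compact connected domains $D_j$ with smooth boundary and
$D_{j-1}\subset\operatorname{int}D_j$. Let $M_j\supset D_j$ be the double of $D_j$, a closed
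manifold, and let $h_j$ be any metric on it. Choose $\chi_j\in C_c^\infty(\operatorname{int}D_j)$
with $0\le\chi_j\le1$ and $\chi_j=1$ on $D_{j-1}$. On $M_j$ put
\[
g_j=\chi_j\,g_0+(1-\chi_j)\,h_j,\qquad S_j=\chi_j\,S-(1-\chi_j)\,b .
\]
Then $-a\le S_j\le-b$. The closed case, applied to $(M_j,g_j,S_j)$, gives global solutions $v_j$
satisfying \eqref{key}. On the interior of $D_{j-1}$ the function $v_j$ solves the original
equation. So on each compact subset of $M$, Lemma \ref{local} bounds every derivative of $v_j$
uniformly for large $j$. By the Arzel\`a--Ascoli theorem a subsequence converges in
$C^\infty_{\mathrm{loc}}(M\times\R_+)$. The limit satisfies $v\ge1$, \eqref{aux} and \eqref{key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global existence and uniqueness of the
\texorpdfstring{$\CYF^\pm$}{CYF}}\label{sec-cyf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

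We now prove Theorem \ref{longtime}. Let $S=\scal(g_0)$ again, and let $v$ be given by
Proposition \ref{global}.

\subsection{Existence}

Put $\omega(s)=\inf_Mw(\cdot,s)$ for $\CYF^+$, and $\omega(s)=\sup_Mw(\cdot,s)$ for $\CYF^-$.
Lemma \ref{local}, applied in charts uniform of order $2$, gives
$v\in C^{2,\alpha}(M\times\R_+)$. Thus $w=\partial_sv/(\eta v)$ is $\alpha/2$-H\"older in $s$,
uniformly on $M$, and therefore so is $\omega$. Define
\begin{equation}\label{rescale}
\mu(s)=\exp\Bigl(-\int_0^s\omega\Bigr),\qquad t(s)=\int_0^s\mu,\qquad
u(\cdot,t(s))=\mu(s)^\eta\,v(\cdot,s).
\end{equation}
By \eqref{key} we have $K^{-1}\le\mu\le1$. Hence $s\mapsto t(s)$ is a bi-Lipschitz $C^1$
diffeomorphism of $\R_+$ with $t\le s$, and $K^{-1}\le u^{1/\eta}\le K$. For $g=u^{1/\eta}g_0$,
formula \eqref{conf} yields
\begin{equation}\label{curv}
\scal(g)=-\frac{b+w}{\mu},\qquad \sigma=-\frac{b+\omega}{\mu}.
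\end{equation}
Consequently $g(0)=g_0$ and
\[
\partial_tg=\frac1\mu\,\partial_s\bigl(\mu\,v^{1/\eta}\bigr)\,g_0
=\frac{w-\omega}{\mu}\,g=\bigl(\sigma-\scal(g)\bigr)g .
\]
So $g$ is a global solution of \eqref{CYF}.

\subsection{Regularity}

Let the charts be uniform of order $k$, and let $S\in C^{k-2,\alpha}(M)$. Lemma \ref{local} gives
$v\in C^{k,\alpha}(M\times\R_+)$, which is assertion (1). The functions $\mu$ and $s$ are
Lipschitz in $t$, and $\omega$ is $\alpha/2$-H\"older. Hence (2) follows by differentiating in
space the identities
\begin{equation}\label{ut}
u=\mu^\eta v,\qquad \partial_tu=\mu^{\eta-1}\bigl(\partial_sv-\eta\,\omega\,v\bigr).
\end{equation}
The case $k=2$ always applies and gives $u\in C^{2,\alpha}(M\times\R_+)$.

For (3), note that \eqref{rescale} and \eqref{curv} imply
\begin{equation}\label{ode}
\frac{d\mu}{dt}=b+\sigma\mu,\qquad \frac{ds}{dt}=\frac1\mu,\qquad \mu|_{t=0}=1,\quad s|_{t=0}=0.
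\end{equation}
If $\sigma\in C^{k-2,\alpha}(\R_+)$, it follows that $\mu$ and $ds/dt$ lie in
$C^{k,\alpha}(\R_+)$. Then $u\in C^{k,\alpha}(M\times\R_+)$ by (1) and the chain rule. For the
converse, evaluate $\sigma=\partial_tu/(\eta u)-u^{-N}Lu$ at one point of $M$.

\subsection{Uniqueness}

The following statement completes the proof of Theorem \ref{longtime}. It is not needed for
existence or convergence.

\begin{prop}\label{unique}
On $M\times[0,T]$ with $T<\infty$, the solutions of \eqref{aux} and of $\CYF^\pm$ are unique among
classical solutions whose conformal factor $f>0$ has $f$, $1/f$, $|\nabla f|$, $\Delta f$ and its
time derivative bounded.
\end{prop}

\begin{proof}
Let $\tilde v$ be such a solution of \eqref{aux}, and put $z=v-\tilde v$. Writing \eqref{aux} as
$v^{1/\eta}\partial_sv=\eta(Lv-bv^N)$ and subtracting, we find
$v^{1/\eta}\partial_sz=(m-1)\Delta z+cz$ with $c$ bounded. By Bishop's inequality the volume of
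balls grows at most exponentially, so $\phi=e^{-\lambda d(p_0,\cdot)}$ is integrable for a fixed
$p_0$ and large $\lambda$. As $M$ is complete and $z,\nabla z,\Delta z$ are bounded, we may
integrate by parts:
\[
\int_M\phi\,z\Delta z\le\int_M\phi\bigl(\lambda|z||\nabla z|-|\nabla z|^2\bigr)
\le\frac{\lambda^2}{4}\int_M\phi\,z^2 .
\]
Thus $E=\int_M\phi\,v^{1/\eta}z^2$ satisfies $E'\le CE$ and $E(0)=0$, whence $z=0$.

Now let $\tilde u$ be such a solution of $\CYF^\pm$. Its normalizing function $\tilde\sigma$ is
continuous, by the equation. Solve \eqref{ode} with $\tilde\sigma$ to obtain $\tilde\mu>0$ and a
time variable $s$. Then $\bar g=\tilde g/\tilde\mu$ satisfies
\[
\partial_s\bar g=\partial_t\tilde g-(b/\tilde\mu+\tilde\sigma)\,\tilde g
=-\bigl(b+\scal(\bar g)\bigr)\bar g .
\]
By the first part $\bar g=v^{1/\eta}g_0$. Hence
$\partial_s\log\tilde\mu=b+\tilde\sigma\tilde\mu=-\omega$, and $\tilde u$ is given by
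\eqref{rescale}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the \texorpdfstring{$\CYF^\pm$}{CYF}}\label{sec-conv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{convergence}]
Recall that $v=\exp(\eta\int_0^sw)$, $\mu=\exp(-\int_0^s\omega)$ and $s\ge t$. By \eqref{key},
$v$ and $\mu$ converge uniformly to limits $v^*$ and $\mu^*\ge K^{-1}$, with errors
$O(e^{-bt})$. By \eqref{rescale} and \eqref{curv}, we have uniformly on $M$
\[
u(t)=u^*+O(e^{-bt}),\qquad \scal(g(t))=-b/\mu^*+O(e^{-bt}),
\]
where $u^*=(\mu^*)^\eta v^*$. On each compact set, Lemma \ref{local} bounds all spatial
derivatives of $u(t)$ independently of $t$. So $u(t)\to u^*$ in $C^\infty_{\mathrm{loc}}$, and
$\scal(g^*)=-b/\mu^*$ is a negative constant. The metric $g^*\ge K^{-1}g_0$ is complete. The last
assertion follows by interpolating between the uniform convergence and the bound on $u(t)$ in
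$C^{k,\alpha}(M)$.
\end{proof}

\begin{rmk}
Apart from uniqueness and the global H\"older bounds, bounded geometry served only to make
$\omega$ continuous. In general $\omega$ is still bounded and semicontinuous. Hence on any
Riemannian manifold of dimension $m\ge3$ satisfying \eqref{pinch}, complete or not,
\eqref{rescale} defines a family that is Lipschitz in $t$ and solves \eqref{CYF} for almost every
$t$. It converges at the same rate to a metric of constant negative scalar curvature.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Two examples on higher regularity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A family of metrics}

Let $S(x)\le-1$ be smooth and $\pi$-periodic, and let $\vartheta(x)$ be smooth with $\vartheta'$
bounded. On $\R^4$ consider
\begin{equation}\label{metric}
g_0=dx^2+\sum_{i=1}^3e^{2f_i(x)}dy_i^2,\qquad
f_i'=\sqrt{-2S/3}\;\sin\Bigl(\vartheta+\frac{2\pi i}{3}\Bigr).
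\end{equation}
The curvature operator is diagonal, with entries $-f_i''-(f_i')^2$ and $-f_i'f_j'$. Since
$\sum f_i'=0$, we get $\scal(g_0)=-\sum(f_i')^2=S$, and $\Delta=\partial_x^2$ on functions of $x$.

The sectional curvature is bounded. After a linear change of the $y_i$, the metric on each slab
$|x-x_0|\le1$ is uniformly equivalent to the Euclidean one. So $g_0$ is complete and the volumes
of unit balls are bounded below. These facts give a lower bound on the injectivity radius
\cite[Theorem 4.7]{CGT}, so $g_0$ has bounded geometry.

Take $b=1$ and solve \eqref{aux} on the flat torus $(\R/\pi\mathbb Z)^4$ with potential $S$. By
uniqueness the solution is a function $v(x,s)$. It then solves \eqref{aux} for $g_0$ as well, and
by Proposition \ref{unique} it is the function $v$ of \S\ref{sec-cyf}. In particular $v$ is
periodic and does not depend on $\vartheta$.

If $\vartheta=0$, the isometry group of $g_0$ acts cocompactly. In that case normal charts are
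uniform of every order, and $S\in C^{k,\alpha}(M)$ for all $k$.

\subsection{Regularity in time}

\begin{prop}\label{ex-time}
For each of the flows $\CYF^\pm$ there is a metric \eqref{metric} with $\vartheta=0$ for which
$\partial_t^2u$ fails to exist at some positive time. In particular
$u\notin C^{4,\alpha}(M\times\R_+)$.
\end{prop}

\begin{proof}
Let $h=\sin^2x\,(\cos^4x+\varepsilon)$ on $\R/\pi\mathbb Z$, with $0\le\varepsilon\le1$. For
$\CYF^+$ take $S=-1-h$, so that $w(\cdot,0)=h$. By \eqref{evol},
$\partial_sw(\cdot,0)=3h''-h(h+1)$. For $\varepsilon=0$ the minima of $h$ are at $0$ and $\pi/2$,
where this expression equals $6$ and $0$ respectively.

Lemma \ref{local} bounds all derivatives of $w$ uniformly in $\varepsilon$. Hence there are
disjoint closed arcs $U$ around $0$ and $V$ around $\pi/2$, and a time $s_0>0$, such that for all
small $\varepsilon$ and all $s\le s_0$:
\[
\partial_sw\ge5\ \text{on }U,\qquad \partial_sw\le1\ \text{on }V,\qquad
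\text{all minima of $w(\cdot,s)$ lie in }U\cup V.
\]
Fix such an $\varepsilon\in(0,4s_0)$. At $s=0$ the only minimum is at $x=0$. At $s=s_0$ no
minimum lies in $U$, because there $w\ge5s_0>\varepsilon+s_0\ge w(\pi/2,s_0)$. The times at which
the minimum is attained in $U$, and those at which it is attained in $V$, form two non-empty
closed sets covering $[0,s_0]$. They therefore meet at some $s_1\in(0,s_0)$.

If $\omega$ were differentiable at $s_1$, then $\omega'(s_1)$ would equal $\partial_sw$ at every
minimum point. It would be both $\ge5$ and $\le1$. So $\omega$ is not differentiable at $s_1$, and
by \eqref{ut} $\partial_tu$ is not differentiable at $t(s_1)$.

For $\CYF^-$ take $S=-3+h$, so that $w(\cdot,0)=2-h$. The values $6$ and $0$ become $-12$ and
$-6$, and the same argument applies to the maxima.
\end{proof}

\subsection{Regularity in space}

\begin{prop}\label{ex-space}
There is a metric \eqref{metric} such that, with norms taken in normal charts of a small fixed
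radius, $S\in C^{k,\alpha}(M)$ for all $k$, but $u(\cdot,t)\notin C^{4,\alpha}(M)$ for some $t$.
\end{prop}

\begin{proof}
Let $S$ be non-constant with $S=-1$ on $[-1,1]$. There are $s_0$ and $|x_0|<1/4$ with
$\partial_xv(x_0,s_0)\ne0$. Otherwise \eqref{aux} would be an ordinary differential equation for
$|x|<1/4$, giving $v=1$ and $w=0$ there. The strong maximum principle for \eqref{evol} would then
force $w\equiv0$, and so $S\equiv-1$.

Put $x_n=x_0+n\pi$ and $\vartheta(x)=\sum_{n\ge1}n^{-1}\psi(n(x-x_n))$, where
$\psi\in C_c^\infty(-1/4,1/4)$ and $\psi(\xi)=\xi^2/2$ near $0$. Then $\vartheta'$ is bounded, and
at $x_n$ we have $\vartheta=\vartheta'=0$ and $\vartheta''=n$. On each ball of radius less than
$1/4$, either $S$ is constant or $\vartheta$ vanishes. In the second case the ball is isometric to
a ball of the cocompact metric with $\vartheta=0$. Hence $S\in C^{k,\alpha}(M)$ for all $k$.

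Consider a unit speed geodesic $\gamma_n(\tau)$ in an $(x,y_3)$-plane with $x(0)=x_n$ and
$\dot x(0)^2=1/2$. It satisfies $\ddot x=f_3'(x)(1-\dot x^2)$. At $\tau=0$ this gives
$\ddot x=x^{(3)}=0$ and $x^{(4)}=\frac n4\sqrt{2/3}$. Therefore
\[
\frac{d^4}{d\tau^4}\Big|_{\tau=0}v(\gamma_n(\tau),s_0)
=\frac14\,\partial_x^4v(x_0,s_0)+\frac n4\sqrt{2/3}\;\partial_xv(x_0,s_0).
\]
This is a fourth derivative at the centre of a normal chart, and it is unbounded as $n\to\infty$.
Since $u(\cdot,t(s_0))$ is a constant multiple of $v(\cdot,s_0)$, the claim follows.
\end{proof}

\end{document}
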